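\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\J}{\mathsf J}
\newcommand{\T}{\mathsf T}
\newcommand{\B}{\mathsf B}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Integral pinching \& Yamabe constants]{Integral pinching, Yamabe constants, carr\'e du champ and a sphere theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension four, an inequality of Gursky bounds the Yamabe constant from below by integrals of the curvature of any metric in the conformal class. Its proof rests on the Gauss-Bonnet formula. We extend the inequality to all closed manifolds of dimension $n\ge5$ with nonnegative scalar curvature, the traceless Ricci tensor being measured in the scale invariant Lorentz space $\mathrm L^{n/2,2}$. The leading constant is optimal, and Einstein metrics achieve equality. The Gauss-Bonnet formula is replaced by two weighted \emph{carr\'e du champ} identities.

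We also obtain an almost-Schur inequality at the critical exponent and a sphere theorem of Chang-Gursky-Yang type in every dimension $n\ge5$. The pinching condition compares scale invariant norms of the curvature with each other. It involves no Yamabe or Sobolev constant, and the scalar curvature is not assumed to be constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n$, with volume $V$, scalar curvature $R\ge0$, traceless Ricci tensor $E=\Ric-\frac Rn\,g$ and Weyl tensor $W$. We are interested in the Sobolev inequality
\begin{equation}\label{Sobolev}
\Q[u]:=\int\Big(4\,\tfrac{n-1}{n-2}\,|\nabla u|^2+R\,u^2\Big)\ge Y\,\nrm u{2^*}^2\quad\forall\,u\in\mathrm H^1(M)\,,\qquad2^*:=\frac{2\,n}{n-2}\,,
\end{equation}
whose optimal constant $Y$ is the \emph{Yamabe constant} of the conformal class of $g$. Unless otherwise specified, integrals are taken on $M$ with respect to the Riemannian measure. If $\bar R$ denotes the average of $R$, the test function $u=1$ gives
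\begin{equation}\label{Trivial}
Y\le\bar R\,V^{2/n}\le\nrm R{n/2}\,.
\end{equation}
By a theorem of M.~Obata~\cite{Obata}, these are equalities if $E=0$. When $n=4$, the argument of M.~Gursky~\cite{Gursky94,Gursky99} gives a quantitative form of this fact,
\begin{equation}\label{Gursky}
\nrm R2^2\le Y^2+12\,\nrm E2^2\,.
\end{equation}
We shall establish the counterpart of~\eqref{Gursky} for all $n\ge5$ and draw its consequences for the topology of $M$.

\subsection{The integral pinching issue}

If $W$ and $E$ are pointwise small compared with $R>0$, then the Ricci flow deforms $g$ into a metric of constant curvature~\cite{Hamilton,Huisken}. One would like to replace the pointwise condition by the corresponding inequality between integrals. In dimension four, S.-Y.A.~Chang, M.~Gursky and P.~Yang~\cite{CGY} did so with the scale invariant $\mathrm L^2$ norms and with the optimal constant. An $\mathrm L^2$ result in dimension three was proved in~\cite{CD,GLW}. See~\cite{WW} for recent sharp results on the $\mathrm L^2$ pinching of the Ricci tensor.

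For $n\ge5$, the scale invariant sphere theorems that we know of have a different form. E.~Hebey and M.~Vaugon~\cite{HV}, and E.~Chen, G.~Wei and R.~Ye~\cite{CWY}, work with Yamabe metrics and compare $\mathrm L^{n/2}$ norms of the curvature with $Y$. The Yamabe constant also appears in the assumptions of the vanishing theorems of~\cite{BC}. In these results the Sobolev inequality is an assumption, whereas for $n=4$ it follows from the pinching, by~\eqref{Gursky}.

There are two obstacles to deriving it in higher dimensions. First, comparison geometry with integral bounds on the Ricci tensor~\cite{PW,Aubry} requires an exponent strictly larger than $n/2$. Second, it has to be shown that $R$ is close to a constant. The \emph{almost-Schur} inequality $\nrm{R-\bar R}2\le C\,\nrm E2$ of C.~De~Lellis and P.~Topping~\cite{DLT} holds if $\Ric\ge0$. Y.~Ge and G.~Wang~\cite{GW4,GW3} proved that $R\ge0$ is enough for $n=3$ and $n=4$, but this is false for $n\ge5$: see~\cite{GWX}.

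The Gauss-Bonnet formula, on which~\eqref{Gursky} is based, is of little help. It says nothing in odd dimensions, and for even $n\ge6$ its integrand contains terms of degree three or more, which have no sign. The related sharp inequalities for total $\sigma_k$-curvatures in~\cite{GWW} assume conformal flatness and pointwise admissibility conditions.

\subsection{Main results}

Throughout the paper we set $p:=n/2$. If $f^*$ is the nonincreasing rearrangement of $|f|$, let
\[
\nrm f{p,2}:=\Big(\int_0^\infty\big(s^{1/p}f^*(s)\big)^2\,\frac{ds}s\Big)^{1/2}\,,\qquad\nrm f{p,\infty}:=\sup_{s>0}s^{1/p}f^*(s)\,.
\]
The Lorentz norm $\nrm E{n/2,2}$ is invariant under scalings of the metric, and it is equal to $\nrm E2$ if $n=4$.

\begin{theorem}\label{Thm:Main}
For any $n\ge5$ there is a constant $\mathcal C_n$ such that every closed connected manifold of dimension $n$ with $R\ge0$ satisfies
\begin{equation}\label{Main}
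\nrm R{n/2}^2\le Y^2+\mathcal C_n\,\nrm E{n/2,2}^2
\end{equation}
and
\begin{equation}\label{Schur}
\nrm{R-\bar R}{n/2}\le\mathcal C_n\,\nrm E{n/2,2}\,.
\end{equation}
\end{theorem}

Nothing is assumed on the Weyl tensor, the volume, the diameter or the topology. Einstein metrics show that the coefficient of $Y^2$ is optimal. The power of $\nrm E{n/2,2}$ in~\eqref{Main} is optimal too, see Section~\ref{Sec:Optimality}.

\begin{theorem}\label{Thm:Sphere}
For any $n\ge5$ there is a $\delta_n>0$ with the following property. If a closed connected manifold of dimension $n$ satisfies $R\ge0$ and
\begin{equation}\label{Pinching}
\nrm W{n/2}+\nrm E{n/2,2}<\delta_n\,\nrm R{n/2}\,,
\end{equation}
then the normalized Ricci flow starting at $g$ converges to a metric of constant positive sectional curvature. In particular, $M$ is diffeomorphic to a spherical space form.
\end{theorem}

These statements have two limitations. Unlike~\eqref{Gursky} and the theorem of~\cite{CGY}, they do not come with the best values of $\mathcal C_n$ and $\delta_n$. Moreover, $\nrm E{n/2,2}$ is a stronger norm than $\nrm E{n/2}$ if $n\ge5$, although it is dominated by $V^{2/n-1/r}\nrm Er$ for any $r>n/2$. We do not know whether it can be replaced by $\nrm E{n/2}$.

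\subsection{Outline of the paper}

Section~\ref{Sec:Four} contains an integral identity with an arbitrary weight. As a first application, we recover~\eqref{Gursky}. The case $n\ge5$ then takes three steps:
\begin{enumerate}
\item In Section~\ref{Sec:Higher} we bound $Y$ from below with a non-optimal constant, and prove~\eqref{Schur}.
\item In Section~\ref{Sec:Lin} we reach the optimal constant by means of a second identity, in which all terms that are linear in the traceless Ricci tensors cancel.
\item In Section~\ref{Sec:Flow} we run the Ricci flow and prove Theorem~\ref{Thm:Sphere}.
\end{enumerate}
The computations belong to the \emph{carr\'e du champ} method~\cite{Obata,GS,BE,BVV}, and the use of powers of the gradient as weights is related to the monotonicity formulas of~\cite{Colding,CM}. What is specific here is the critical weight, at which the Bochner and the Bianchi identities combine into a purely quadratic expression in any dimension. The third step follows a known scheme, see for instance~\cite{CWY}.

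We denote by $c$ and $C$ positive constants which depend only on $n$ and may change from line to line. If $R\equiv0$ there is nothing to prove, so we assume that $R\not\equiv0$. Then $Y>0$.

\section{Integrations by parts and the case of dimension four}\label{Sec:Four}

\subsection{A weighted identity}

The Schouten tensor and its trace are
\[
A:=\frac E{n-2}+\frac\J n\,g\,,\qquad\J:=\frac R{2\,(n-1)}\,,
\]
so that $\Ric=(n-2)\,A+\J\,g$. For a symmetric $2$-tensor $S$, let $\T(S):=(\tr S)\,g-S$. The contracted Bianchi identity reads $\Div\T(A)=0$ or, in weak form,
\begin{equation}\label{Bianchi}
\int R\,\Delta u=\frac{2\,n}{n-2}\int E:\nabla^2u\quad\forall\,u\in\mathrm H^2(M)\,.
\end{equation}
Given a smooth function $\phi$, we write $S_{\phi\phi}:=S(\nabla\phi,\nabla\phi)$ and define
\[
q:=|\nabla\phi|^2\,,\qquad H:=\nabla^2\phi+d\phi\otimes d\phi-\tfrac12\,q\,g\,.
\]
The Schouten tensor of $e^{-2\phi}g$ is $A+H$. All traces, norms and derivatives refer to $g$. We have
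\begin{equation}\label{Basic}
\Delta\phi=\tr H+(p-1)\,q\,,\qquad\nabla q=2\,H\nabla\phi-q\,\nabla\phi\,.
\end{equation}
Since $\Div\nabla^2\phi=\nabla\Delta\phi+\Ric\,\nabla\phi$, we find that
\begin{equation}\label{DivH}
\begin{split}
\Div\T(H)&=-\,\Ric\,\nabla\phi-\Delta\phi\,\nabla\phi-(p-1)\,\nabla q\\
&=(n-2)\,\T(A+H)\,\nabla\phi-(n-1)\,(\J+\tr H)\,\nabla\phi\,.
\end{split}
\end{equation}
For a function $f=f(q)$, let
\[
\B_f(S):=f\,\T(S):H+2\,f'\,\T(S)(H\nabla\phi,\nabla\phi)\,.
\]
If $k$, $a$ and $b$ are functions of $q$, then~\eqref{Basic} and~\eqref{DivH} give
\begin{align}
\Div(k\,\nabla\phi)&=q\,\big((p-1)\,k-q\,k'\big)+(k+2\,q\,k')\tr H-2\,k'\,\T(H)_{\phi\phi}\,,\label{Div1}\\
\Div\big(a\,\T(A)\nabla\phi\big)&=\B_a(A)-(q\,a)'\,\T(A)_{\phi\phi}+\tfrac{n-1}2\,q\,a\,\J\,,\nonumber\\
\Div\big(b\,\T(H)\nabla\phi\big)&=\B_b(H)-(q\,b)'\,\T(H)_{\phi\phi}+(n-2)\,b\,\T(A+H)_{\phi\phi}\nonumber\\
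&\qquad-\tfrac{n-1}2\,q\,b\,(\tr H+2\,\J)\,.\nonumber
\end{align}

\begin{lemma}\label{Lem:Identity}
Assume either that $F(q)=q$, or that $F\in C^2(0,\infty)$ and $F^{(j)}(q)=O(q^{\beta-j})$ as $q\to0$, for $j=0$, $1$, $2$ and some $\beta>1$. With $G:=q\,F'-(p-1)\,F$, we have
\begin{multline}\label{Identity}
\int\Big(\B_{F'}(H)+(n-2)\,\B_{F/q}(A)\Big)\\
=\int\Big(\tfrac12\,q\,\big((n-2)\,G-q\,G'\big)+(n-1)\,G\,\J+(G+q\,G')\tr H\Big)\,.
\end{multline}
\end{lemma}
\begin{proof}
Take $b=F'$, $a=(n-2)\,F/q$ and $2\,k=(n-2)\,F-q\,F'=(p-1)\,F-G$. The three vector fields above are of class $C^1$, also at the points where $q=0$. In the sum of their divergences, the coefficients of $\T(A)_{\phi\phi}$ and $\T(H)_{\phi\phi}$ vanish. The other coefficients are
\begin{gather*}
(p-1)\,k-q\,k'=\tfrac12\,\big(q\,G'-(n-2)\,G\big)\,,\qquad\tfrac{n-1}2\,q\,(a-2\,b)=-\,(n-1)\,G\,,\\
k+2\,q\,k'-\tfrac{n-1}2\,q\,b=-\,(G+q\,G')\,.
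\end{gather*}
An integration on $M$ concludes the proof.
\end{proof}

\subsection{Gursky's inequality}

The right-hand side of~\eqref{Identity} vanishes for the \emph{critical weight} $F=q^{p-1}$. If $n=4$, the identity becomes $\int\T(H+2\,A):H=0$. This means that $\int\T(A):A=\frac1{48}\int(R^2-12\,|E|^2)$ is a conformal invariant. Evaluating it on a Yamabe metric gives~\eqref{Gursky}.

If $n\ge5$, the factor $q^{p-2}$ remains in the integrals. It will be handled by the Hardy-Littlewood rearrangement inequality, which gives
\begin{equation}\label{HL}
\int|h|^{p-2}\,|f|^2\le\nrm h{p,\infty}^{p-2}\,\nrm f{p,2}^2\,.
\end{equation}
A perturbation of the critical weight will provide a bound on $\nrm q{p,\infty}$. This is the origin of the Lorentz norm in our results. We recall that $\nrm fp\le C\,\nrm f{p,2}$ and $\nrm f{p,\infty}^p=\sup_{\lambda>0}\lambda^p\,|\{|f|>\lambda\}|$, and refer to~\cite{BS} for the properties of Lorentz spaces.

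\subsection{Two classical tools}

The first tool is the truncation method of~\cite{BCLS}.

\begin{lemma}\label{Lem:FK}
If $\Lambda\,\nrm u2^2\le|\{u\neq0\}|^{1/p}\,\Q[u]$ for all Lipschitz functions $u$, then $Y\ge c\,\Lambda$.
\end{lemma}
\begin{proof}
Let $u\ge0$ be Lipschitz. For $j\in\mathbb Z$, set $u_j:=\min\{(u-2^j)_+,2^j\}$ and $b_j:=2^{2^*j}\,|\{u>2^j\}|$. Since $R\ge0$, we have $\sum_j\Q[u_j]\le\Q[u]$. The assumption applied to $u_j$ gives $\Lambda\,b_{j+1}\le C\,b_j^{1/p}\,\Q[u_j]$. By summing we get $\Lambda\,(\sum_jb_j)^{1-1/p}\le C\,\Q[u]$. It remains to note that $\int u^{2^*}\le C\sum_jb_j$ and $1-1/p=2/2^*$.
\end{proof}

The second tool is \emph{partial balayage}~\cite{GuSa,GR}. It takes the place of the Calder\'on-Zygmund decomposition, for which we would need a doubling property. The idea of using an obstacle problem for this purpose appears in~\cite{OSS}, for the Euclidean Riesz transform.

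\begin{lemma}\label{Lem:Balayage}
Let $0\le h\in\mathrm L^\infty(M)$, $\kappa>0$ and $\lambda\ge0$, with $\kappa\,V>\int h$ if $\lambda=0$. There is a function $u\ge0$, which belongs to $\mathrm W^{2,r}(M)$ for all $r<\infty$, such that
\[
-\,\Delta u+\lambda\,u=(h-\kappa)\,\mathbf 1_\Omega\quad\mbox{where}\quad\Omega:=\{u>0\}\,.
\]
Almost everywhere outside $\Omega$, we have $h\le\kappa$, $\nabla u=0$ and $\nabla^2u=0$.
\end{lemma}
\begin{proof}
The functional $\int\big(\frac12\,|\nabla u|^2+\frac\lambda2\,u^2+(\kappa-h)\,u\big)$ is convex and coercive on the nonnegative functions of $\mathrm H^1(M)$. For a minimizer $u$, the measure $-\,\Delta u+\lambda\,u+\kappa-h$ lies between $0$ and $(\kappa-h)_+$ by the Lewy-Stampacchia inequality, and it vanishes on $\Omega$. Hence $u\in\mathrm W^{2,r}(M)$; see also~\cite[Chapter~IV]{KS}. The first and second derivatives of such a function vanish almost everywhere on $\{u=0\}$. On this set the measure therefore has density $\kappa-h$, which has to be nonnegative.
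\end{proof}

\section{The case of higher dimensions}\label{Sec:Higher}

From now on $n\ge5$, so that $p\ge5/2$. In this section $\phi$ and $z$ are smooth functions such that
\begin{equation}\label{Eqn}
\tr H=\Delta\phi-(p-1)\,q=z-\theta\,\J\,,\qquad z\ge0\,,\qquad\theta:=2-\frac3n\,.
\end{equation}
The conformal Laplacian would correspond to $\theta=1$. With our choice of $\theta$, the quadratic form which appears below is positive in all dimensions.

\subsection{The carr\'e du champ at the critical weight}

\begin{lemma}\label{Lem:Weak}
If~\eqref{Eqn} holds, then
\[
\nrm q{p,\infty}^p+\int q^{p-2}\,\big(|H|^2+\J^2\big)\le C\int q^{p-2}\,\big(|E|^2+z^2\big)\,.
\]
\end{lemma}
\begin{proof}
Let $\lambda>0$ and $0<\varepsilon\le1/4$. We apply Lemma~\ref{Lem:Identity} with
\[
F(q)=q^{p-1}\,\Big(\frac q{\lambda+q}\Big)^\varepsilon\,,\quad\mbox{for which}\quad G=\frac{\varepsilon\,\lambda\,F}{\lambda+q}\,,\quad\frac{q\,G'}G=p-1+\frac{\varepsilon\,\lambda-q}{\lambda+q}\,.
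\]

\noindent1) We have $0\le q\,G'\le(p-1+\varepsilon)\,G$, so that $(n-2)\,G-q\,G'\ge G$. Using~\eqref{Eqn} and $\J\ge0$, we also get
\[
(n-1)\,G\,\J+(G+q\,G')\tr H\ge\big(n-1-\theta\,(p+\varepsilon)\big)\,G\,\J=\big(\tfrac12-\theta\,\varepsilon\big)\,G\,\J\ge0\,.
\]
The right-hand side of~\eqref{Identity} is therefore at least $\frac12\int q\,G\ge\frac\varepsilon8\,\lambda^p\,|\{q>\lambda\}|$.

\smallskip\noindent2) At a point where $q>0$, let $\nu:=\nabla\phi/|\nabla\phi|$. Then
\[
\B_{F'}(H)+(n-2)\,\B_{F/q}(A)=-\,(p-1)\,\frac Fq\,\Big(\mathsf K+O(\varepsilon)\,\big(|H|^2+|A|^2\big)\Big)\,,
\]
where $O(\varepsilon)$ is uniform in $q$ and $\lambda$, and
\[
\mathsf K:=-\,\T(H+2\,A):H-(n-4)\,\T(H+2\,A)(H\nu,\nu)\,.
\]
By~\eqref{Eqn}, $\mathsf K$ is a quadratic form in $(H_0,\J,E,z)$ with bounded coefficients, where $H_0$ is the traceless part of $H$. If $E=0$ and $z=0$, then $-\,\T(H+2\,A)=H_0-a_1\,\J\,g$ and $H=H_0-a_2\,\J\,g$, with
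\[
a_1=\frac{3\,n-3}{n^2}\,,\qquad a_2=\frac{2\,n-3}{n^2}\,.
\]
Since $a_1>a_2>1/n$ and $a_1-a_2=1/n$, we have in that case
\begin{align*}
\mathsf K&=|H_0|^2+n\,a_1\,a_2\,\J^2+(n-4)\,(H_0\nu-a_1\,\J\,\nu)\cdot(H_0\nu-a_2\,\J\,\nu)\\
&\ge|H_0|^2+\Big(n\,a_1\,a_2-\frac{n-4}4\,(a_1-a_2)^2\Big)\,\J^2\ge|H_0|^2+\frac3{4\,n}\,\J^2\,.
\end{align*}
In general, Young's inequality then gives $\mathsf K\ge c\,(|H|^2+|A|^2)-C\,(|E|^2+z^2)$.

\smallskip\noindent3) We fix $\varepsilon=\varepsilon(n)$ small enough to absorb the term $O(\varepsilon)$. As $F\le q^{p-1}$, we obtain
\[
\lambda^p\,|\{q>\lambda\}|+\int\frac Fq\,\big(|H|^2+\J^2\big)\le C\int q^{p-2}\,\big(|E|^2+z^2\big)\,.
\]
We conclude by taking the supremum over $\lambda$ in the first term, and the limit as $\lambda\to0$ in the second one.
\end{proof}

\subsection{An estimate on the scalar curvature}

Lemma~\ref{Lem:Weak} gives little information on $\J$ in the region where $q$ is much smaller than $\J$. There we rely on~\eqref{Bianchi}, with test functions built by partial balayage.

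\begin{lemma}\label{Lem:Scalar}
If~\eqref{Eqn} holds, then
\[
\int\J^p\le C\int\Big(|E|^p+z^p+q^{p-2}\,\big(|H|^2+\J^2\big)\Big)\,.
\]
\end{lemma}
\begin{proof}
Let $\lambda>0$, $S:=\{\J>\lambda\}$ and $\kappa:=4^{-p}$. A parameter $\eta\in(0,1)$ will be chosen at the end. Until then, the constants do not depend on it.

\smallskip\noindent1) \emph{The test function.} We apply Lemma~\ref{Lem:Balayage} with $h=\mathbf 1_S$ and set $\psi:=\lambda\,u$. Up to a null set, $S\subset\Omega$. Hence
\begin{equation}\label{psi}
-\,\lambda^{-1}\Delta\psi+\psi=\mathbf 1_S-\kappa\,\mathbf 1_\Omega\,.
\end{equation}
By testing this equation with $(\psi-1)_+$, $1$ and $\psi$, we get
\[
0\le\psi\le1\,,\qquad\int\psi+\kappa\,|\Omega|=|S|\,,\qquad\int|\nabla\psi|^2\le\lambda\,|S|\,.
\]
In particular $|\Omega|\le C\,|S|$ and $\nrm{\Delta\psi}2^2\le4\,\lambda^2\,|S|$. From $\int|\nabla\psi|^4=-\int\psi\Div(|\nabla\psi|^2\,\nabla\psi)$ we deduce that $\nrm{\nabla\psi}4^2\le C\,\nrm{\nabla^2\psi}2$. Since $\Ric\ge-\,|E|\,g$, Bochner's formula gives
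\[
\nrm{\nabla^2\psi}2^2\le4\,\lambda^2\,|S|+C\,\nrm E{\mathrm L^2(\Omega)}\,\nrm{\nabla^2\psi}2\,,
\]
and thus $\nrm{\nabla^2\psi}2\le2\,\lambda\,|S|^{1/2}+C\,\nrm E{\mathrm L^2(\Omega)}$. We multiply~\eqref{psi} by $\J$, integrate and use~\eqref{Bianchi} to obtain
\begin{equation}\label{Level}
\int_S\J\le\kappa\int_\Omega\J+\int\J\,\psi+\eta\,\lambda\,|S|+\frac C{\eta\,\lambda}\int_\Omega|E|^2\,.
\end{equation}
The integrals on $\Omega$ are estimated by
\[
\kappa\int_\Omega\J\le\frac\lambda4\,|S|+\kappa\int_{\J>\lambda/4}\J\,,\qquad\int_\Omega|E|^2\le C\,\eta^2\,\lambda^2\,|S|+\int_{|E|>\eta\lambda}|E|^2\,.
\]

\noindent2) \emph{The term $\int\J\,\psi$.} Let $\zeta=\zeta(q)\in[0,1]$ be a smooth function, equal to $1$ for $q\le\eta^2\lambda$ and to $0$ for $q\ge2\,\eta^2\lambda$, with $q\,|\zeta'|\le C$. By testing~\eqref{Eqn} with $\psi\,\zeta$ and using~\eqref{Basic}, we find that
\begin{align*}
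\theta\int\J\,\psi\,\zeta&=\int\Big(\big(z+(p-1)\,q\big)\,\psi\,\zeta+\zeta\,\nabla\phi\cdot\nabla\psi+\psi\,\zeta'\,\big(2\,H_{\phi\phi}-q^2\big)\Big)\\
&\le\int z\,\psi+C\,\eta\,\lambda\,|S|+C\int_{q>\eta^2\lambda}|H|\,\psi\,.
\end{align*}
Here we used $\int\zeta\,|\nabla\phi|\,|\nabla\psi|\le(2\,\eta^2\lambda\,|\Omega|)^{1/2}\,(\lambda\,|S|)^{1/2}$. The function $1-\zeta$ vanishes outside $\{q>\eta^2\lambda\}$. Therefore Young's inequality and $\int\psi\le|S|$ give
\[
\int\J\,\psi\le C\,\eta\,\lambda\,|S|+\frac C{\eta\,\lambda}\,\Big(\int_{z>\eta\lambda}z^2+\int_{q>\eta^2\lambda}\big(|H|^2+\J^2\big)\Big)\,.
\]

\noindent3) \emph{Integration over the levels.} We insert these estimates into~\eqref{Level}. The total coefficient of $\lambda\,|S|$ is $\frac14+C\,\eta$, and we fix $\eta=\eta(n)$ so that it is at most $\frac12$. Since $\lambda\,|S|\le\int_S\J$, we arrive at
\[
\frac12\int_{\J>\lambda}\J\le\kappa\int_{\J>\lambda/4}\J+\frac C\lambda\,\Big(\int_{|E|>\eta\lambda}|E|^2+\int_{z>\eta\lambda}z^2+\int_{q>\eta^2\lambda}\big(|H|^2+\J^2\big)\Big)\,.
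\]
Let us integrate with respect to $\lambda^{p-2}\,d\lambda$ on $(0,\infty)$. The left-hand side gives $\frac1{2\,(p-1)}\int\J^p$, and the first term on the right gives half of this quantity. Because $p>2$, the other terms give the three integrals of the statement.
\end{proof}

Lemma~\ref{Lem:Weak} and~\eqref{HL} show that $\nrm q{p,\infty}\le C\,(\nrm E{p,2}+\nrm z{p,2})$. Using them once more, together with Lemma~\ref{Lem:Scalar}, we conclude that
\begin{equation}\label{Rough}
\nrm Rp\le C\,\big(\nrm E{p,2}+\nrm z{p,2}\big)
\end{equation}
for any solution of~\eqref{Eqn}.

\subsection{The Sobolev inequality and the almost-Schur inequality}

\begin{proposition}\label{Prop:Rough}
There is a $\delta=\delta(n)>0$ such that, if $\nrm E{p,2}\le\delta\,\nrm Rp$, then
\[
Y\ge c\,\nrm Rp\quad\mbox{and}\quad\nrm{R-\bar R}{p,2}\le C\,\nrm E{p,2}\,.
\]
\end{proposition}
\begin{proof}
1) Let $f\not\equiv0$ be Lipschitz and $U:=\{f\neq0\}$. Take a smooth function $\rho\not\equiv0$ with $0\le\rho\le\mathbf 1_U$. The infimum
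\[
\mu:=\inf\Big\{\int\Big(\tfrac1{p-1}\,|\nabla u|^2+\theta\,\J\,u^2\Big)\,:\,\int\rho\,u^2=1\Big\}
\]
is positive, and it is achieved by a smooth positive function $u=e^{-(p-1)\phi}$. The Euler-Lagrange equation is~\eqref{Eqn} with $z=\mu\,\rho$, and $\nrm z{p,2}\le C\,\mu\,|U|^{1/p}$. If $\delta$ is small, \eqref{Rough} gives $\mu\,|U|^{1/p}\ge c\,\nrm Rp$. Hence
\[
c\,\nrm Rp\int\rho\,f^2\le|U|^{1/p}\,\Q[f]\,.
\]
We let $\rho$ increase to $\mathbf 1_U$ and deduce from Lemma~\ref{Lem:FK} that $Y\ge c\,\nrm Rp$.

\smallskip\noindent2) We now know that $\nrm Ep\le C\,\delta\,Y$. By H\"older's inequality and~\eqref{Sobolev} applied to $|\nabla u|$, we have
\[
\int|E|\,|\nabla u|^2\le C\,\delta\int\big(|\nabla^2u|^2+R\,|\nabla u|^2\big)\quad\forall\,u\in\mathrm H^2(M)\,.
\]
For $\delta$ small, Bochner's formula then gives $\nrm{\nabla^2u}2^2\le2\,\nrm{\Delta u}2^2$. In other words, $\mathcal Th:=\nabla^2\Delta^{-1}(h-\bar h)$ satisfies $\nrm{\mathcal Th}2^2\le2\,\nrm h2^2$, where $\bar h$ is the average of $h$.

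We claim that $|\{|\mathcal Th|>\kappa\}|\le3\,\nrm h1/\kappa$ for all $\kappa>0$ and all bounded $h\ge0$. This is obvious if $\kappa\,V\le\nrm h1$. Otherwise we apply Lemma~\ref{Lem:Balayage} with $\lambda=0$. The function $h_1:=h+\Delta u$ takes values in $[0,\kappa]$, is equal to $\kappa$ on $\Omega$ and has the same integral as $h$. Outside $\Omega$ we have $\mathcal Th=\mathcal Th_1$ almost everywhere. Thus
\[
|\{|\mathcal Th|>\kappa\}|\le|\Omega|+2\,\kappa^{-2}\,\nrm{h_1}2^2\le3\,\nrm h1/\kappa\,.
\]
So $\mathcal T$ is of weak type $(1,1)$. By the Marcinkiewicz interpolation theorem, it is bounded on $\mathrm L^{p',2}$, where $p'=p/(p-1)\in(1,2)$, with a norm controlled in terms of $n$ only. According to~\eqref{Bianchi}, $\int(R-\bar R)\,h=\frac{2\,n}{n-2}\int E:\mathcal Th$. The second estimate follows from the duality between $\mathrm L^{p,2}$ and $\mathrm L^{p',2}$.
\end{proof}

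If $\nrm E{p,2}>\delta\,\nrm Rp$, then both~\eqref{Main} and~\eqref{Schur} are trivial. We have therefore proved~\eqref{Schur}, and it remains to prove~\eqref{Main} under the assumption of Proposition~\ref{Prop:Rough}.

\section{Linearization around Einstein metrics and optimality}\label{Sec:Lin}

We scale $g$ so that $\bar R=n\,(n-1)$. By the solution of the Yamabe problem~\cite{LP}, there is a smooth metric $w\,g$, with $w=e^{-2\phi}$, which has scalar curvature $n\,(n-1)$ and whose volume $\hat V=\int w^p$ satisfies $Y=n\,(n-1)\,\hat V^{1/p}$. Thus
\begin{equation}\label{Yamabe}
\tr(A+H)=p\,w\,,
\end{equation}
and $\hat V\le V$ by~\eqref{Trivial}. We have to estimate $V-\hat V$.

\subsection{An exact formula for the difference of the volumes}

Let us introduce
\[
N_0:=A-\tfrac12\,g\,,\qquad N_1:=A+H-\tfrac12\,w\,g\,,\qquad D:=N_1-N_0\,,\qquad\xi:=\tr N_0\,.
\]
Then $\tr N_1=0$ and $\int\xi=0$. For $\tau\in[0,1]$, we define $N_\tau:=(1-\tau)\,N_0+\tau\,N_1$,
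\[
\Lambda:=1-\tau+\tau\,w+\tau\,(1-\tau)\,q
\]
and
\[
\mathsf Q_\tau:=\Lambda^{p-2}\,\T(N_\tau):D+(n-4)\,\tau\,(1-\tau)\,\Lambda^{p-3}\,\T(N_\tau)(D\nabla\phi,\nabla\phi)\,.
\]
The vector field below is modelled on the one which proves the conformal invariance of $\int\sigma_{n/2}(A)$ on locally conformally flat manifolds of even dimension~\cite{Viaclovsky}. We keep only its terms of order zero and one in $N_\tau$. What is left makes sense in any dimension, and its divergence does not involve the Weyl tensor.

\begin{lemma}\label{Lem:Volume}
With the above notations,
\[
\Div\int_0^1\Big(\Lambda^{p-1}\,\nabla\phi+\tfrac{n-2}{n-1}\,\Lambda^{p-2}\,\T(N_\tau)\nabla\phi\Big)\,d\tau=w^p-1-\xi+\tfrac{n-2}{n-1}\int_0^1\mathsf Q_\tau\,d\tau\,.
\]
\end{lemma}
\begin{proof}
Let $\dot\Lambda:=\partial_\tau\Lambda=w-1+(1-2\,\tau)\,q$ and $t_\tau:=\T(N_\tau)_{\phi\phi}$. From $H=D+\frac12\,(w-1)\,g$, $\nabla w=-\,2\,w\,\nabla\phi$, \eqref{Basic} and~\eqref{DivH}, we deduce that
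\begin{gather*}
\nabla^2\phi=D+\tfrac12\,(\dot\Lambda+2\,\tau\,q)\,g-d\phi\otimes d\phi\,,\qquad D_{\phi\phi}=-\,(t_1-t_0+\xi\,q)\,,\\
\nabla\Lambda=2\,\tau\,(1-\tau)\,D\nabla\phi-\big(2\,\tau\,\Lambda+\tau\,(1-\tau)\,\dot\Lambda\big)\,\nabla\phi\,,\\
\Div\T(N_0)=0\,,\qquad\Div\T(N_1)=(n-2)\,\T(N_1)\nabla\phi\,.
\end{gather*}
For the first vector field, this gives
\begin{multline}\label{First}
\Div\big(\Lambda^{p-1}\,\nabla\phi\big)=\partial_\tau\big(\Lambda^p-\tau\,(1-\tau)\,q\,\Lambda^{p-1}\big)-\xi\,\Lambda^{p-1}\\
-(n-2)\,\tau\,(1-\tau)\,\Lambda^{p-2}\,(t_1-t_0+\xi\,q)\,.
\end{multline}
For the second one, we find
\begin{multline*}
\Div\big(\Lambda^{p-2}\,\T(N_\tau)\nabla\phi\big)=\mathsf Q_\tau+\tfrac{n-1}2\,(1-\tau)\,\xi\,\Lambda^{p-2}\,(\dot\Lambda+2\,\tau\,q)\\
+\Lambda^{p-2}\,\big((n-2)\,\tau\,t_1-t_\tau-(n-4)\,\tau\,t_\tau\big)-\tau\,(1-\tau)\,t_\tau\,\partial_\tau\big(\Lambda^{p-2}\big)\,.
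\end{multline*}
Since $t_1-t_\tau=(1-\tau)\,(t_1-t_0)$, the last line is equal to
\[
(n-1)\,\tau\,(1-\tau)\,\Lambda^{p-2}\,(t_1-t_0)-\partial_\tau\big(\tau\,(1-\tau)\,t_\tau\,\Lambda^{p-2}\big)\,.
\]
We multiply the second divergence by $\frac{n-2}{n-1}$ and add it to~\eqref{First}. The terms in $t_1-t_0$ cancel, and the terms in $\xi$ add up to $\xi\,\partial_\tau\big((1-\tau)\,\Lambda^{p-1}\big)$. The result follows by integrating in $\tau$, because $\Lambda=1$ at $\tau=0$ and $\Lambda=w$ at $\tau=1$.
\end{proof}

\begin{corollary}\label{Cor:Volume}
With $\mathsf P:=1+w+q$, we have
\[
V-\hat V+c\int\mathsf P^{p-2}\,|N_1|^2\le C\int\mathsf P^{p-2}\,|N_0|^2\,.
\]
\end{corollary}
\begin{proof}
Since $\T(N_1)=-\,N_1$, the two terms of $\mathsf Q_\tau$ which are quadratic in $N_1$ are nonpositive. Using $\tau\,(1-\tau)\,q\le\Lambda$ for the other terms, we get
\[
\mathsf Q_\tau\le\Lambda^{p-2}\,\big(-\tau\,|N_1|^2+C\,|N_0|\,|N_1|+C\,|N_0|^2\big)\,.
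\]
Moreover $\tau\,(1-\tau)\,\mathsf P\le\Lambda\le\mathsf P$. We first integrate in $\tau$ and then apply Young's inequality, to obtain $\int_0^1\mathsf Q_\tau\,d\tau\le\mathsf P^{p-2}\,(-\,c\,|N_1|^2+C\,|N_0|^2)$. We conclude by integrating the identity of Lemma~\ref{Lem:Volume} on $M$.
\end{proof}

\subsection{Control of the weight and conclusion}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We may assume that Proposition~\ref{Prop:Rough} applies. Together with~\eqref{Trivial}, it gives
\begin{equation}\label{Known}
\nrm{N_0}{p,2}\le C\,\nrm E{p,2}\quad\mbox{and}\quad\nrm E{p,2}+\nrm\J{p,2}\le C\,V^{1/p}\,.
\end{equation}

\noindent1) Let us show that $\nrm q{p,\infty}\le C\,V^{1/p}$. By~\eqref{Yamabe}, the function $\phi$ solves~\eqref{Eqn} with $z=p\,w+(\theta-1)\,\J\ge0$. With
\[
I_1:=\int q^{p-2}\,w^2\,,\qquad I_2:=\int q^{p-2}\,\big(|E|^2+\J^2\big)\,,
\]
Lemma~\ref{Lem:Weak} gives $\nrm q{p,\infty}^p+\int q^{p-2}\,|H|^2\le C\,(I_1+I_2)$. From~\eqref{Div1} with $k=q^{p-2}$ and $\nabla w=-\,2\,w\,\nabla\phi$, we see that
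\[
\Div\big(w\,q^{p-2}\,\nabla\phi\big)\le-\,w\,q^{p-1}+C\,w\,q^{p-2}\,|H|\,.
\]
Hence $\int w\,q^{p-1}\le C\,(I_1+I_2)$ by the Cauchy-Schwarz inequality. The inequalities of H\"older and Young now yield
\[
I_1\le\Big(\int w\,q^{p-1}\Big)^{\frac{p-2}{p-1}}\,\hat V^{\frac1{p-1}}\le\tfrac12\,(I_1+I_2)+C\,V\,,
\]
that is, $I_1\le I_2+C\,V$. Using~\eqref{HL} and~\eqref{Known}, we obtain
\[
\nrm q{p,\infty}^p\le C\,(V+I_2)\le C\,V+C\,V^{2/p}\,\nrm q{p,\infty}^{p-2}\,,
\]
which proves the claim.

\smallskip\noindent2) As $\nrm wp^p=\hat V\le V$, it follows that $\nrm{\mathsf P}{p,\infty}\le C\,V^{1/p}$. By Corollary~\ref{Cor:Volume}, \eqref{HL} and~\eqref{Known},
\begin{equation}\label{Remainder}
V-\hat V+c\int\mathsf P^{p-2}\,|N_1|^2\le C\,V^{1-2/p}\,\nrm E{p,2}^2\,.
\end{equation}
Since $(\hat V/V)^{2/p}\ge\hat V/V$, we deduce that $\bar R^2\,V^{2/p}\le Y^2+C\,\nrm E{p,2}^2$.

\smallskip\noindent3) The function $s\mapsto\nrm{\bar R+s\,(R-\bar R)}p^2$ has zero derivative at $s=0$. By H\"older's inequality, its second derivative is at most $2\,(p-1)\,\nrm{R-\bar R}p^2$. Therefore
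\[
\nrm Rp^2\le\bar R^2\,V^{2/p}+(p-1)\,\nrm{R-\bar R}p^2\,,
\]
and~\eqref{Main} follows from the previous step and~\eqref{Schur}.
\end{proof}

\subsection{Optimality and remainder term}\label{Sec:Optimality}

We add two comments.
\begin{enumerate}
\item Let $g_0$ be the round metric on $\mathbb S^n$, $h$ a spherical harmonic of degree two and $g=(1+\varepsilon\,h)^{4/(n-2)}g_0$. Then $Y$ does not depend on $\varepsilon$ and $E=O(\varepsilon)$, while $\bar R\,V^{2/n}-Y$ is of exact order $\varepsilon^2$. By~\eqref{Trivial}, the last term of~\eqref{Main} cannot be replaced by $o(\nrm E{n/2,2}^2)$.
\item Up to a constant factor, $\int w^{p-2}\,|N_1|^2$ is the squared $\mathrm L^2$ norm of the traceless Ricci tensor of $w\,g$, computed in that metric. So~\eqref{Remainder} also says that the Yamabe metrics in the conformal class of an almost Einstein metric with $R\ge0$ are almost Einstein in $\mathrm L^2$.
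\end{enumerate}

\section{The Ricci flow and the sphere theorem}\label{Sec:Flow}

Let $g_t$ be the maximal solution of $\partial_tg_t=-\,2\,\Ric$ with initial datum $g$, still normalized by $\bar R=n\,(n-1)$. Its scalar curvature remains nonnegative. In this section $Y$ is the Yamabe constant of the \emph{initial} metric, and all other quantities refer to $g_t$. We use the following known results.
\begin{itemize}
\item The flow exists as long as the curvature tensor $\Rm$ is bounded~\cite{Hamilton}. If $|\Rm|\le K/t_1$ on $[t_1/2,t_1]$, then $|\nabla\Rm|\le C(n,K)\,t_1^{-3/2}$ at time $t_1$~\cite{Shi}.
\item There is an $\varepsilon_n>0$ such that, if $|\Rm-2\,\mathcal I|\le\varepsilon_n$ at some time, then the normalized flow converges to a metric of constant positive curvature~\cite{Huisken}. Here $\mathcal I$ is the curvature tensor with constant sectional curvature $1$.
\item Let $\mathcal F[u]:=\int(4\,|\nabla u|^2+R\,u^2)$. Perelman's entropy
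\[
\mu(g,\tau):=\inf_{\nrm u2=1}\Big(\tau\,\mathcal F[u]-\int u^2\log u^2\Big)-p\,\log(4\,\pi\,\tau)-n
\]
satisfies $\mu(g_t,\tau)\ge\mu(g,\tau+t)$ for all $\tau>0$~\cite{Perelman}.
\end{itemize}

\subsection{The Sobolev inequality along the flow}

We argue as in~\cite{Zhang,Ye}. Note that $\mathcal F\le\Q\le2\,\mathcal F$. At $t=0$, Jensen's inequality and~\eqref{Sobolev} give
\[
\int u^2\log u^2\le p\,\log\big(2\,\mathcal F[u]/Y\big)\quad\mbox{if}\quad\nrm u2=1\,.
\]
An optimization in $\tau$ shows that this inequality is equivalent to a lower bound on $\inf_{\tau>0}\mu(g,\tau)$. It therefore holds at all later times. Since $\int u^2\log u^2\ge-\log|\{u\neq0\}|$, we obtain
\begin{equation}\label{FKt}
Y\,\nrm u2^2\le2\,|\{u\neq0\}|^{1/p}\,\mathcal F[u]\quad\mbox{and}\quad c\,Y\,\nrm u{2^*}^2\le\Q[u]
\end{equation}
for all Lipschitz functions $u$, where the second inequality follows from Lemma~\ref{Lem:FK}.

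As a consequence, any ball $B_r$ on which $R\le r^{-2}$ satisfies
\begin{equation}\label{Balls}
|B_r|\ge c\,Y^p\,r^n\,.
\end{equation}
Indeed, let $v(\rho):=\rho^{-n}\,|B_\rho|$ for $\rho\le r$, and apply~\eqref{FKt} to $u=(\rho-d)_+$, where $d$ is the distance to the center. This gives $Y\,v(\rho/2)\le C\,v(\rho)^{1+1/p}$. If $v(r)^{1/p}\le Y/(2\,C)$, then $v(2^{-j}\,r)\to0$ as $j\to\infty$, which is impossible on a smooth manifold.

\subsection{From integral to pointwise pinching}

\begin{proof}[Proof of Theorem~\ref{Thm:Sphere}]
Let $k(t):=\big(1-2\,(n-1)\,t\big)^{-1}$ and $f:=|\Rm-k(t)\,\mathcal I|$. We consider only times $t\le t_\star:=\frac1{4\,(n-1)}$, so that $1\le k\le2=k(t_\star)$. If $\delta_n$ is small, \eqref{Pinching} and Proposition~\ref{Prop:Rough} give $\nrm fp\le C\,\delta_n\,Y$ at $t=0$.

In an evolving orthonormal frame, $\Rm$ and $k(t)\,\mathcal I$ solve the same heat equation with quadratic reaction term. Hence $(\partial_t-\Delta)\,f^2\le-\,2\,|\nabla\Rm|^2+C\,(1+f)\,f^2$. Using $|\nabla f|\le|\nabla\Rm|$, $0\le R\le C\,(1+f)$, H\"older's inequality and~\eqref{FKt}, we find that
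\[
\frac d{dt}\int f^p\le-\,c\,\Q\big[f^{p/2}\big]+C\int(1+f)\,f^p\le-\,\big(c\,Y-C\,\nrm fp\big)\,\nrm{f^{p/2}}{2^*}^2+C\int f^p\,.
\]
For $\delta_n$ small, a continuity argument shows that
\begin{equation}\label{Small}
\nrm fp\le C\,\delta_n\,Y
\end{equation}
for all $t\le t_\star$ in the interval of existence.

Let $\varepsilon:=\min\{1,\varepsilon_n\,t_\star\}$, and suppose that there is a first time $t_1\le t_\star$ at which $t_1\max f=\varepsilon$. Then $|\Rm|\le C/t_1$ on $[t_1/2,t_1]$, so that $|\nabla f|\le C\,t_1^{-3/2}$ at time $t_1$. On a ball of radius $r=c\,\varepsilon\sqrt{t_1}$ centered at a maximum point of $f$, we thus have $f\ge\varepsilon/(2\,t_1)$ and $R\le r^{-2}$. By~\eqref{Balls}, $\nrm fp\ge c\,\varepsilon^3\,Y$, which contradicts~\eqref{Small} if $\delta_n$ is small enough.

Therefore $t\,f<\varepsilon$ as long as $t\le t_\star$. The flow extends beyond $t_\star$, and at that time $|\Rm-2\,\mathcal I|\le\varepsilon_n$. Huisken's theorem completes the proof.
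\end{proof}

\end{document}
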